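\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sign}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\title[Vortex patterns in critical layers]{Exact steady water waves with multiple critical layers: vortex patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the vortex patterns of exact small-amplitude gravity waves with general vorticity, near a laminar flow with a simple kernel. A critical layer in which the linear mode does not vanish contains exactly one cat's eye per period. In the other layers every symmetric pattern can be approximated, and for a suitable vorticity this happens along a single bifurcation curve. Positive integers $N_1,\dots,N_m$ are the numbers of vortices in the layers of such waves, counted from the bed, if and only if $N_1=1$ and one of any two neighbours equals $1$.
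\end{abstract}

\maketitle

\section{Introduction}
Our subject is the flow beneath a periodic gravity wave which travels on a current and has the speed of that current at several depths. Around each such depth a \emph{critical layer} forms, and the classical picture of it is a row of Kelvin's cat's eyes, one in each period. The theory of rotational waves in \cite{CS} excludes stagnation. For constant vorticity the cat's eye was described for linear waves in \cite{EV}, and for exact waves in \cite{Wa,CSV}. Exact waves with any number of critical layers were found in \cite{EEW} for affine vorticity. Their existence theory now covers general vorticity \cite{KK}, several interacting modes \cite{AV,EW,KL}, and global branches \cite{Va,WW,KM}.

Less is known about the streamlines of these waves. Ehrnstr\"om, Escher and Villari \cite[Theorem~5.2]{EEV} gave the phase portrait of the first-order approximation for affine vorticity. In it, flat streamlines divide the fluid. A critical layer has one vortex per period, unless the linear mode vanishes at its level; then it has two, centred beneath the crest and the trough. We call levels of the second kind \emph{exceptional}, and the others \emph{regular}. At an exceptional level the stream function varies along the layer only by the square of the amplitude, which is the size of the neglected terms. The first-order portrait therefore says nothing about the exact one there. The closest general result that we know of is due to Drivas, Ginsberg and Nualart \cite{DGN}. It concerns stable flows between rigid walls, and produces vortices when the first-order perturbation is not constant along the stagnation line.

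Theorem~\ref{thm:main} treats the exact problem with general vorticity. At a regular level \emph{every} nearby wave has one vortex per period. At an exceptional level, with smooth fixed vorticity, there are two vortices whenever an explicit number $\kappa$ is non-zero. They lie where \cite{EEV} predicts if $\kappa>0$, whereas centres and saddles change places if $\kappa<0$. Both signs occur in the setting of \cite{EEV}, and the flat streamlines do not survive in any exact wave of that setting. The main point, however, is that exceptional layers obey no restriction at all. We alter the vorticity only inside the vortices at the regular levels, by a function which is small in $C^s$, $s<3/2$. This leaves the laminar flow and the linear theory untouched. Yet the resulting bifurcation curve displays arbitrary symmetric patterns in all exceptional layers, independently of each other. The exponent $3/2$ cannot be raised. Corollary~\ref{cor:numbers} then lists all possible sequences of vortex numbers. As in the formulation of \cite{EEV}, different layers are here allowed different vorticity functions, but arbitrary patterns are also obtained with a single one.

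Two ideas are borrowed. The vortices are read off from the stream function on the curve where the horizontal velocity vanishes, as in \cite{Wa,CSV,DGN}. Vorticity concentrated in a thin layer was used by Lin and Zeng \cite{LZ} to create cat's eyes near Couette flow, with a threshold $3/2$ in another norm. We combine these with a duality argument of Runge type.

Section~\ref{sec:prelim} fixes the equations, and Section~\ref{sec:laminar} constructs and expands the waves. In Section~\ref{sec:classes} we find which levels can be exceptional, and discuss affine vorticity. The phase portraits are in Section~\ref{sec:portraits}, together with what remains open.

\section{Preliminaries}\label{sec:prelim}
Put $\T:=\R/2\pi\Z$. In a frame moving with the wave the fluid occupies
\[
\Omega_\eta:=\{(X,Y)\in\T\times\R\colon 0<Y<d+\eta(X)\},
\]
and the particles obey $(\dot X,\dot Y)=(\psi_Y,-\psi_X)$. In terms of the stream function $\psi$ the steady Euler equations read (see \cite[Proposition~2.1]{EEV})
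\begin{equation}\label{eq:problem}
\begin{aligned}
\psi_X\Delta\psi_Y-\psi_Y\Delta\psi_X&=0 &&\text{in }\Omega_\eta,\\
|\nabla\psi|^2+2gY&=\text{const} &&\text{on }Y=d+\eta(X),\\
\psi&=\text{const} &&\text{on each component of }\partial\Omega_\eta.
\end{aligned}
\end{equation}
Multiplying $\psi$ by $a$ multiplies $g>0$ by $a^2$ and preserves the streamlines. Thus $g$ plays the role of a Froude parameter, and we count it among the unknowns.

\subsection*{Waves and vorticity laws}
By a \emph{wave} we mean a solution $(\psi,\eta,g)$ of \eqref{eq:problem} with $\eta\in C^2(\T)$ and $\psi\in C^2(\overline\Omega_\eta)\cap C^3(\Omega_\eta)$, together with a bounded continuous function $\alpha$ such that
\begin{equation}\label{eq:alpha}
\Delta\nabla\psi=\alpha\nabla\psi.
\end{equation}
This is the $\alpha$-problem of \cite{EEV}, where $\alpha$ is subsequently taken to be constant. A wave is \emph{laminar} if $\psi_X\equiv0$.

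A \emph{vorticity law} is a $C^1$-function $\gamma(Y,p)$ on an open subset of $\R^2$ with $\gamma_Y\equiv0$. Locally it is a function of $p$ alone, but different layers of the fluid may use different functions. If $\Delta\psi+\gamma(Y,\psi)=0$, then \eqref{eq:alpha}, and hence the first equation in \eqref{eq:problem}, holds with $\alpha=-\gamma_p(Y,\psi)$. An ordinary vorticity function $\gamma(p)$ is a special case.

\section{Laminar flows and their perturbations up to second order}\label{sec:laminar}
Fix a laminar flow $(\Psi(Y),0,g_0)$, with current $U:=\Psi'$. We make two standing assumptions. The first is:
\begin{itemize}
\item[(H1)] $U(0)U(d)\neq0$, and $\Psi''+\gamma(Y,\Psi)=0$ near $[0,d]$ for a smooth vorticity law $\gamma$ defined near the graph of $\Psi$.
\end{itemize}
Then $U''=\alpha_0U$ with $\alpha_0:=-\gamma_p(Y,\Psi)$, so the zeros $Y_1<\dots<Y_m$ of $U$ in $(0,d)$ are simple. These are the \emph{levels}, and we suppose that $m\geq1$. Let
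\[
c_j:=\Psi(Y_j),\qquad s_j:=\sign U'(Y_j),\qquad \tau:=\frac{U'(d)}{U(d)},\qquad \rho:=\tau+\frac{g_0}{U(d)^2}.
\]
The $l$th Fourier mode of the linearized problem is
\begin{equation}\label{eq:sturm}
L_lw:=w''-(\alpha_0+l^2)w=0,\qquad w(0)=0,\qquad w'(d)=\rho w(d).
\end{equation}
The second assumption is that the kernel is simple:
\begin{itemize}
\item[(H2)] \eqref{eq:sturm} has a solution $\phi\not\equiv0$ for $l=1$, and none for $l\geq2$.
\end{itemize}
Necessarily $\phi(d)\neq0$, and we normalize by $\phi(d)=-U(d)$. The set of exceptional levels is
\[
E:=\{j\colon\phi(Y_j)=0\}.
\]
The \emph{distance} from a wave to the laminar flow is
\[
|g-g_0|+\|\eta\|_{C^1}+\|\psi-\Psi\|_{C^2(\overline\Omega_\eta)}+\|\alpha-\alpha_0\|_{L^\infty(\Omega_\eta)}.
\]

\begin{prop}\label{prop:first}
Consider a sequence of non-laminar waves whose distance to the laminar flow tends to zero. Translate each so that the first harmonic of $\eta$ is $\eps\cos X$ with $\eps\geq0$. Then eventually $\eps>0$, and
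\[
\eps^{-1}\psi_X\to-\phi(Y)\sin X\quad\text{in }C^1_{\rm loc}(\T\times(0,d)).
\]
\end{prop}

\begin{proof}
The function $v:=\psi_X/\|\psi_X\|_{L^2}$ satisfies $\Delta v=\alpha v$ and vanishes on the bed. On the surface $\psi_X=-\eta'\psi_Y$, and the tangential derivative of Bernoulli's condition gives
\[
v_Y-\eta'v_X=\tilde\rho v,\qquad \tilde\rho:=\frac{g+\nabla\psi\cdot\nabla\psi_Y}{\psi_Y^2}\to\rho\quad\text{uniformly}.
\]
Hence
\[
\int_{\Omega_\eta}(\nabla v\cdot\nabla f+\alpha vf)=\int_\T(\tilde\rho vf)|_{Y=d+\eta}\,dX
\]
for all $f\in H^1$ vanishing on the bed. Taking $f=v$ and using the trace inequality, we find that $v$ is bounded in $H^1$. Rescale $Y$ to flatten the domain. Along a subsequence, $v$ then converges weakly in $H^1$, and strongly in $L^2$ both in the domain and on the surface. Interior $W^{2,p}$-estimates \cite{GT} give convergence in $C^1_{\rm loc}$.

The limit has norm one, has zero mean on horizontal lines, and its Fourier modes solve \eqref{eq:sturm}. By (H2) it is $A\phi(Y)\sin(X-X_0)$ with $A\neq0$. The relation $\psi_X=-\eta'\psi_Y$ now yields $\eta'/\|\psi_X\|_{L^2}\to A\sin(X-X_0)$ in $L^2(\T)$. A comparison of first harmonics identifies the limit of $\eps^{-1}\psi_X$, which does not depend on the subsequence.
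\end{proof}

\subsection*{The linear operator}
Choose $\delta>0$ so that the intervals $I_j:=[Y_j-3\delta,Y_j+3\delta]$ are disjoint, lie in $(0,d)$, and contain no zero of $U'$. Put $\nu:=1/8$. Let $\mathcal X$ consist of the even $z\in C^{2,\nu}(\T\times[0,d])$ which are constant on $Y=0$ and for which $z(\cdot,d)$ is orthogonal to $1$ and $\cos X$. For $(z,\lambda)\in\mathcal X\times\R$ define
\[
\mathcal L(z,\lambda):=\bigl(\Delta z-\alpha_0z,\ (z_Y-\rho z)|_{Y=d}+\lambda\cos X\bigr).
\]
For $l\geq1$ let $G_l(Y,Y')$ be the Green function of $L_l$ with the boundary conditions in \eqref{eq:sturm}, except that for $l=1$ we impose $w(d)=0$ at the top. It exists by (H2) and since $\phi(d)\neq0$. It is symmetric, and the usual large-$l$ asymptotics of the solutions of $L_lw=0$ give
\begin{equation}\label{eq:green}
|\partial_Y^kG_l(Y,Y')|\leq C_k\,l^ke^{-l|Y-Y'|},\qquad Y\neq Y'.
\end{equation}

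\begin{prop}\label{prop:linear}
$\mathcal L$ is an isomorphism onto the even elements of $C^\nu\times C^{1,\nu}$. Write $\mathcal L^{-1}(f,0)=(\mathcal Gf,\lambda)$. For $l\geq1$ the $l$th cosine coefficient of $\mathcal Gf$ is $\int_0^dG_l(Y,Y')f_l(Y')\,dY'$. If $\Sigma$ is the set of points at vertical distance at least $\delta$ from the support of $f$, and $\Sigma$ contains the top, then
\begin{equation}\label{eq:far}
|\lambda|+\|\mathcal Gf\|_{C^3(\Sigma)}\leq C\|f\|_{L^1}.
\end{equation}
\end{prop}

\begin{proof}
By Schauder theory \cite{GT} the Dirichlet--Robin problem is Fredholm of index zero. We have added two unknowns ($\lambda$ and the value on the bed) and two constraints, so $\mathcal L$ also has index zero. The mode $0$ solves an initial-value problem from $Y=d$. The mode $1$ solves the Dirichlet problem, after which the top condition determines $\lambda$. The other modes have the boundary conditions in \eqref{eq:sturm}. This proves injectivity and the formula, and \eqref{eq:far} follows from \eqref{eq:green}.
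\end{proof}

\subsection*{Vorticity in the cores}
A \emph{core perturbation} is a family $\Gamma=(\Gamma_i)_{i\notin E}$ of functions on $\R$ which vanish on $(-\infty,0]$ and have norm at most one in $C^{5/4}:=C^{1,1/4}$. We put
\[
\gamma_\Gamma(Y,p):=\gamma(Y,p)-\sum_{i\notin E}\mathbf 1_{I_i}(Y)\,\Gamma_i\bigl(s_i(c_i-p)\bigr).
\]
On $I_i$ we have $s_i(c_i-\Psi)\leq-c(Y-Y_i)^2$ with $c>0$. Hence $\gamma_\Gamma$ is a vorticity law in a fixed neighbourhood of the graph of $\Psi$, and it agrees with $\gamma$ to first order on that graph. In particular $\Psi$, $\alpha_0$ and $\phi$ do not depend on $\Gamma$.

Let $\chi$ be the solution, unique by (H2), of
\begin{equation}\label{eq:chi}
\begin{aligned}
L_2\chi&=-\tfrac14\gamma_{pp}(Y,\Psi)\phi^2,\qquad\chi(0)=0,\\
\chi'(d)-\rho\chi(d)&=\tfrac14U(d)\bigl(\alpha_0(d)+3-3\rho^2+3\rho\tau-\tau^2\bigr).
\end{aligned}
\end{equation}

\begin{prop}\label{prop:curve}
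For every core perturbation $\Gamma$ there is a continuous curve $(0,\eps_0)\ni\eps\mapsto(\psi,\eta,g)$ of even waves with the law $\gamma_\Gamma$. Their distance to the laminar flow tends to zero with $\eps$, and $\eta=\eps\cos X+\OO(\eps^{7/4})$ in $C^2$. For $0\leq Y\leq Y_m+3\delta$ we have $\psi=\Psi+\eps\phi\cos X+z$, where, in $C^2$,
\begin{equation}\label{eq:z}
z=\OO(\eps^{9/8}),\qquad z=\eps^2\bigl(\chi_0(Y)+\chi(Y)\cos2X\bigr)+\mathcal GS+\OO(\eps^{17/8}).
\end{equation}
Here $\chi_0$ is smooth and $S:=\sum_{i\notin E}\mathbf 1_{I_i}\Gamma_i(s_i(c_i-\psi))$. The arguments of the $\Gamma_i$ are at most $C_0\eps$, the $i$th term is supported in $|Y-Y_i|\leq C_0\sqrt\eps$, and
\begin{equation}\label{eq:S}
\|S\|_{L^1}\leq C\sqrt\eps\,\max_i\sup_{[0,C_0\eps]}|\Gamma_i|\leq C'\eps^{7/4}.
\end{equation}
Neither $\eps_0$, $\chi_0$, nor any of the constants depends on $\Gamma$.
\end{prop}

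\begin{proof}
Take a smooth $\vartheta$ with $\vartheta(y)=0$ for $y\leq Y_m+3\delta$ and $\vartheta=1$ near $d$, and set
\[
w(X,y):=(\psi-\Psi)(X,y+\vartheta(y)\eta(X)).
\]
On the surface we require $\psi=\Psi(d)$ and $|\nabla\psi|^2+2g\eta=U(d)^2$. The first condition gives $\eta$ as a smooth function of $w(\cdot,d)$, with linear part $-w(\cdot,d)/U(d)$. Divide the second by $2U(d)$, and substitute
\[
w=\eps\phi\cos X+z,\qquad g=g_0+U(d)\lambda/\eps,\qquad(z,\lambda)\in\mathcal X\times\R.
\]
The problem becomes
\begin{equation}\label{eq:fixed}
\mathcal L(z,\lambda)=\mathcal R(w)+(S(w),0)-\Bigl(0,\frac\lambda\eps(\eta-\eps\cos X)\Bigr).
\end{equation}
The map $\mathcal R\colon C^{2,\nu}\to C^\nu\times C^{1,\nu}$ is smooth near $0$, commutes with translations, is independent of $\Gamma$, and satisfies $\mathcal R(0)=0$, $D\mathcal R(0)=0$.

Consider the ball $\|z\|+|\lambda|\leq\eps^{17/16}$. There $\|w\|\leq C\eps$, so
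\[
t_i:=s_i(c_i-\Psi-w)\leq C\eps-c(Y-Y_i)^2\quad\text{on }I_i.
\]
This gives the support property and \eqref{eq:S}. Moreover $\Gamma_i'(t_i)$ is $\OO(\eps^{1/4})$ in $L^\infty$ and $\OO(1)$ in $C^{1/4}$, hence $\OO(\eps^{1/8})$ in $C^\nu$. By the mean value formula, $S$ has Lipschitz constant $\OO(\eps^{1/8})$ into $C^\nu$ on $\|w\|\leq C\eps$, and $S(0)=0$. Also
\[
\|\eta-\eps\cos X\|_{C^{2,\nu}}\leq C\bigl(\|z(\cdot,d)\|_{C^{2,\nu}}+\eps^2\bigr).
\]
On the ball, the right-hand side of \eqref{eq:fixed} thus has size $\OO(\eps^{9/8})$ and Lipschitz constant $\OO(\eps^{1/16})$. The contraction principle gives a solution with $\|z\|+|\lambda|=\OO(\eps^{9/8})$, continuous in $\eps$. Interior Schauder estimates show that $\psi\in C^3(\Omega_\eta)$, and $\alpha-\alpha_0=\OO(\eps^{1/4})$.

Put $A:=|\lambda|+\|z(\cdot,d)\|_{C^{2,\nu}}$. From \eqref{eq:fixed}, \eqref{eq:far} and \eqref{eq:S},
\[
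A\leq C\bigl(\eps^{7/4}+\eps^{1/8}(A+\eps^2)\bigr).
\]
So $A=\OO(\eps^{7/4})$, and the last term in \eqref{eq:fixed} is $\OO(\eps^{5/2})$. Furthermore $\mathcal R(w)=\eps^2\mathcal R_2+\OO(\eps^{17/8})$, where $\mathcal R_2$ is quadratic in $\phi\cos X$ and therefore contains only the modes $0$ and $2$. Consequently $z=\eps^2z_2+\mathcal GS+\OO(\eps^{17/8})$, with $(z_2,0)=\mathcal L^{-1}\mathcal R_2$.

It remains to identify $z_2$. The smooth function $\eps\phi\cos X+\eps^2z_2$ solves the problem with $\Gamma=0$ and $g=g_0$ up to $\OO(\eps^3)$. Return to the physical variables, and denote by $\chi$ and $\eta_2$ the coefficients of $\eps^2\cos2X$ in the stream function and in the surface. The field equation and the bed give the first line of \eqref{eq:chi}. The surface conditions give, at $Y=d$,
\begin{align*}
\chi+U\eta_2+\tfrac14U'+\tfrac12\phi'&=0,\\
U\chi'+(g_0+UU')\eta_2+\tfrac14UU''+\tfrac12U\phi''+\tfrac14(U'+\phi')^2-\tfrac14\phi^2&=0.
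\end{align*}
Insert $\phi=-U$, $\phi'=-\rho U$, $\phi''=-(\alpha_0+1)U$ and $g_0+UU'=\rho U^2$. Elimination of $\eta_2$ leaves the second line of \eqref{eq:chi}.
\end{proof}

\section{Level classes}\label{sec:classes}
The levels divide $[0,d]$ into the closed \emph{cells} $[0,Y_1],[Y_1,Y_2],\dots,[Y_m,d]$. The following form of Sturm's comparison theorem will be used repeatedly.

\begin{prop}\label{prop:cell}
For $l\geq1$, a non-trivial solution of $L_lw=0$ has at most one zero in each cell.
\end{prop}

\begin{proof}
If $a<b$ are consecutive zeros in a cell, we may assume that $w,U>0$ on $(a,b)$. Then $0<l^2\int_a^bwU=w'(b)U(b)-w'(a)U(a)\leq0$.
\end{proof}

\begin{thm}[Exceptional levels]\label{thm:levels}
A subset of $\{1,\dots,m\}$ is the set $E$ of some laminar flow satisfying {\rm(H1)} and {\rm(H2)} if and only if it contains neither $1$ nor two consecutive integers.
\end{thm}

\begin{proof}
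Necessity follows from Proposition~\ref{prop:cell} and $\phi(0)=0$. For the converse, write $E\cup\{m+2\}=\{j_1<\dots<j_k\}$. We construct a smooth $q=-\alpha_0$ on $[0,\infty)$, with $1<q<2$ and constant near each zero of $U$, such that the first $k$ positive zeros of $\phi$ are $Y_{j_1},\dots,Y_{j_k}$.

Begin with the constant $q=\theta^2$ for which $\theta/\sqrt{\theta^2-1}=j_1-\frac12$; then $q\leq9/5$. Let $\phi=\sin(\sqrt{\theta^2-1}\,Y)$, and let $U$ vanish at the first positive zero of $\phi$. This is the $j_1$th positive zero of $U$, and $U(0)\neq0$.

Suppose that the common zero $Y_*=Y_{j_r}$ has been reached, and put $n:=j_{r+1}-j_r\geq2$. On $[Y_*+\sigma,Y_*+2\sigma]$ interpolate smoothly from the current value of $q$ to a new constant $\theta^2$, which is kept from there on. As $\sigma\to0$, the $n$th zero of $U$ after $Y_*$ tends to $Y_*+n\pi/\theta$, and the next zero of $\phi$ tends to $Y_*+\pi/\sqrt{\theta^2-1}$. The difference of these limits changes sign at $\theta^2=n^2/(n^2-1)\leq4/3$. For small $\sigma$ the intermediate value theorem thus gives a nearby $\theta$ for which the two zeros coincide. This completes the induction.

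Now $\phi\neq0$ on $(Y_m,Y_{m+1}]$. Choose $d$ slightly below $Y_{m+1}$. Then $g_0:=U^2(\phi'/\phi-U'/U)|_{Y=d}$ is positive, and $\phi$ solves \eqref{eq:sturm} for $l=1$. For $l\geq2$, the solution of $L_lu=0$ with $u(0)=0$, $u'(0)=1$ is positive, since $q<4$. The Wronskian $u'\phi-u\phi'$ has derivative $(l^2-1)u\phi$, so it vanishes at most once in $(Y_m,Y_{m+1})$. Avoiding countably many $d$ we obtain (H2).

Finally, let $\Psi$ be a primitive of $U$. Near each level $\Psi''$ is an affine function of $\Psi$, and elsewhere $\Psi$ is locally invertible. This defines the law $\gamma$ in (H1).
\end{proof}

To each exceptional level we attach the number
\begin{equation}\label{eq:kappa}
\kappa_j:=\phi'(Y_j)^2-4U'(Y_j)\chi(Y_j),\qquad j\in E.
\end{equation}
Only its first term is visible in the first-order approximation.

\subsection*{Affine vorticity}
Wave class 1 of \cite{EEV} is the case $d=1$, $\alpha_0\equiv-\theta_0^2<-1$. Put $\theta_l:=\sqrt{\theta_0^2-l^2}$. An exceptional level has the form $Y_*=n\pi/\theta_1$, $n\in\N$, and after scaling $U=\sin(\theta_0(Y-Y_*))$. With $h:=1-Y_*$ we have $\rho=\theta_1\cot\theta_1$ and $\tau=\theta_0\cot(\theta_0h)$. Solving \eqref{eq:chi}, we obtain
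\begin{equation}\label{eq:affine}
\kappa=\frac{\theta_1^2\sin^2(\theta_0h)}{\sin^2\theta_1}
+\frac{\theta_0\sin(\theta_0h)\sin(\theta_2Y_*)\,(\theta_0^2-3+3\rho^2-3\rho\tau+\tau^2)}{\theta_2\cos\theta_2-\rho\sin\theta_2}.
\end{equation}

\begin{prop}\label{prop:signs}
In wave class 1, $\kappa$ vanishes for at most countably many values of $\alpha_0$. There are intervals of flows satisfying {\rm(H1)} and {\rm(H2)}, with $m=2$ and $E=\{2\}$, on which $\kappa>0$, and others on which $\kappa<0$.
\end{prop}

\begin{proof}
For fixed $n$, \eqref{eq:affine} is meromorphic in $\theta_1$ along $(n\pi,\infty)$. At $\theta_1=(n+1)\pi$ the first term has a double pole and the second at most a simple one. So the zeros are isolated.

Take $n=1$. As $\theta_1$ goes from $\pi$ to $2\pi$, the product $\theta_0h$ increases from $0$ and reaches $\pi$ at some $\theta^*<2\pi$. For $\pi<\theta_1<\theta^*$ the levels are $Y_*-\pi/\theta_0$ and $Y_*$. Also $\rho=\theta_1\cot(\theta_1h)>\tau$, because $x\cot x$ decreases on $(0,\pi)$; thus $g_0>0$. Condition (H2) fails when $F(\theta_0^2-l^2)=F(\theta_0^2-1)$ for some $l\geq2$, where $F(x):=\sqrt x\cot\sqrt x$. This meromorphic function is not periodic and tends to $\infty$ as $x\to-\infty$, so the failures are isolated.

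At $\theta_1=3\pi/2$ we have $\rho=0$ and $h=1/3$. The two terms in \eqref{eq:affine} are $22.17\ldots$ and $-14.97\ldots$, so $\kappa>0$ nearby. As $\theta_1\uparrow\theta^*$ the first term tends to zero, while $\tau^2\sin(\theta_0h)\to+\infty$. In the limit $\pi<\theta_2<\theta_1<2\pi$, so that $\sin(\theta_2Y_*)>0$ and the denominator $\sin\theta_2\,(\theta_2\cot\theta_2-\theta_1\cot\theta_1)$ is negative. Hence $\kappa\to-\infty$.
\end{proof}

The flat streamlines of the first-order portrait are lost at every amplitude.

\begin{prop}\label{prop:flat}
Let $(\psi,\eta,g)$ be a non-laminar wave of any size, with $\Delta\psi=\alpha\psi+\beta$ for constants $\alpha,\beta$. Then $\psi$ is not constant on any line $Y=Y_0$ with $0<Y_0<d+\min\eta$.
\end{prop}

\begin{proof}
Suppose it is. Below the troughs the Fourier coefficients $\psi_l(Y)$, $l\neq0$, solve $\psi_l''=(\alpha+l^2)\psi_l$ and vanish at $0$ and $Y_0$. They are therefore zero unless $\alpha+l^2<0$. Since $\psi$ is analytic, we get $\alpha<0$ and
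\[
\psi=\sum_{|l|\leq N}\psi_l(Y)e^{ilX}\quad\text{in }\Omega_\eta,\qquad N\geq1,\quad\psi_N\not\equiv0.
\]
All $\psi_l$ belong to the ring $\mathcal E$ spanned by the functions $e^{i\mu Y}$, $\mu\in\R$. The surface is not flat, for otherwise both $\psi_N$ and $\psi_N'$ would vanish there.

Let $\psi=m_1$ and $|\nabla\psi|^2+2gY=C$ on the surface. With $\xi=e^{iX}$, the expressions $P:=\xi^N(\psi-m_1)$ and $Q:=\xi^{2N}|\nabla\psi|^2$ are polynomials in $\xi$ over $\mathcal E$, of formal degrees $2N$ and $4N$. The resultant of $P$ and $Q+T\xi^{2N}$ is a polynomial in $T$ over $\mathcal E$. By the product formula its leading coefficient is $|\psi_N|^{4N}\not\equiv0$. The resultant vanishes at $T=2gY-C$ for all $Y$ in the range of $d+\eta$, which is an interval. This contradicts the linear independence of the functions $Y^ke^{i\mu Y}$.
\end{proof}

\section{Pendulum formulation and phase portraits}\label{sec:portraits}
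Each critical layer can be reduced exactly to a pendulum.

\begin{prop}[Pendulum formulation]\label{prop:pendulum}
For a wave sufficiently close to the laminar flow, the set $\psi_Y=0$ consists of $m$ graphs $Y=\zeta_j(X)$ with $|\zeta_j-Y_j|<\delta$. The \emph{potential} $V_j(X):=s_j\psi(X,\zeta_j(X))$ is of class $C^2$, and
\begin{equation}\label{eq:V}
V_j'=s_j\psi_X,\qquad V_j''=s_j\Bigl(\psi_{XX}-\frac{\psi_{XY}^2}{\psi_{YY}}\Bigr)\qquad\text{at }Y=\zeta_j(X).
\end{equation}
On $\T\times I_j$ a continuous change of the vertical variable gives $s_j\psi=V_j(X)+\frac12Z^2$. The stagnation points correspond to the critical points of the $V_j$. Non-degenerate minima give centres, and non-degenerate maxima give saddle points.
\end{prop}

\begin{proof}
By $C^2$-closeness, $\psi_Y\neq0$ outside the strips $|Y-Y_j|<\delta$, and $s_j\psi_{YY}>0$ on $\T\times I_j$. The implicit function theorem gives $\zeta_j$, with $\zeta_j'=-\psi_{XY}/\psi_{YY}$, and \eqref{eq:V} follows. The variable $Z:=\sign(Y-\zeta_j)\sqrt{2(s_j\psi-V_j)}$ increases strictly with $Y$. Finally, $\det D^2\psi=|\psi_{YY}|V_j''$ on the graph.
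\end{proof}

Potentials matter only up to additive constants, and below we subtract their means. All counts are per period.

\begin{thm}[Exact phase portraits]\label{thm:main}
Let the laminar flow satisfy {\rm(H1)} and {\rm(H2)}.
\begin{itemize}
\item[i.] Every non-laminar wave sufficiently close to it has exactly two stagnation points at each regular level, a centre and a saddle point. With $\eps$ and the translation as in Proposition~\ref{prop:first},
\[
V_j=\eps s_j\phi(Y_j)\cos X+o(\eps)\quad\text{in }C^2.
\]
\item[ii.] At the exceptional levels the curves of Proposition~\ref{prop:curve} behave as follows.
\begin{itemize}
\item[a)] Let $\Gamma_i(t)=o(t^{3/2})$ as $t\downarrow0$ for all $i$; for instance, let $\Gamma=0$. Then
\[
V_j=-\frac{\kappa_j\eps^2}{4|U'(Y_j)|}\cos2X+o(\eps^2)\quad\text{in }C^2,\qquad j\in E.
\]
If $\kappa_j\neq0$ and $\eps$ is small, the layer has exactly four stagnation points. For $\kappa_j>0$ these are centres at $X=0,\pi$ and saddle points at $X=\pm\pi/2+o(1)$. For $\kappa_j<0$ the types are interchanged.
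\item[b)] There is one core perturbation $\Gamma$, smooth away from $0$ and of class $C^s$ for all $s<3/2$, with the following property. For \emph{every} family $(f_j)_{j\in E}$ of even functions in $C^2(\T)$ with mean zero, there is a sequence $\eps\to0$ along which
\begin{equation}\label{eq:universal}
\frac{V_j}{\eps^2|\log\eps|}\to f_j\quad\text{in }C^2,\qquad\text{for all }j\in E.
\end{equation}
For any given $s<3/2$, $\Gamma$ can be taken arbitrarily small in $C^s$. The same limits are attained with $C^\infty$ core perturbations that vary along the sequence.
\item[c)] If $\gamma=\gamma(p)$ is an ordinary vorticity function and $Y_m$ is the first positive zero of $\phi$, then the laws $\gamma_\Gamma$ in b) can be taken to be ordinary vorticity functions as well.
\end{itemize}
\end{itemize}
\end{thm}

\begin{cor}[Vortex numbers]\label{cor:numbers}
Let $N_1,\dots,N_m$ be positive integers. Say that they \emph{occur} at a laminar flow satisfying {\rm(H1)} and {\rm(H2)} if, arbitrarily close to it, there are waves whose stagnation points are all non-degenerate and which have exactly $N_j$ centres in the $j$th layer. They occur at a given flow if and only if $N_j=1$ for all $j\notin E$. They occur at some flow if and only if
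\[
N_1=1\quad\text{and}\quad\min(N_j,N_{j+1})=1,\qquad1\leq j<m.
\]
\end{cor}

\begin{remark}
Suppose that $f_j$ has non-degenerate critical points, with distinct critical values on $[0,\pi]$. Then \eqref{eq:universal} prescribes the nesting of the separatrices as well as the number of vortices. Meanwhile the surface has one crest per period. A core perturbation in $C^s$ with $s>3/2$ falls under ii.a), so the exponent in ii.b) is sharp. Part ii.c) applies to the affine flows with two levels in the proof of Proposition~\ref{prop:signs}. It also applies, for every $m\geq2$, to the affine flow obtained in the proof of Theorem~\ref{thm:levels} by taking $j_1=m$ and keeping $q$ constant.
\end{remark}

\begin{remark}
We have not decided whether an exceptional layer can contain no vortex at all. Then $V_j$ would be constant, and $\zeta_j$ a curve of stagnation points. This is an overdetermined problem of Schiffer type (compare \cite{FMW}), and our approximation argument does not give exact constancy. Nor do we determine all sequences $(N_j)$ that are possible with one vorticity function for the whole fluid.
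\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We treat the four parts in order.

\subsection*{i) Regular levels}
Along any sequence as in Proposition~\ref{prop:first}, $\zeta_j\to Y_j$ uniformly and $\psi_{XY}=\OO(\eps)$ near the levels. By \eqref{eq:V}, $V_j'/\eps\to-s_j\phi(Y_j)\sin X$ in $C^1$. If $\phi(Y_j)\neq0$ the limit has exactly two zeros, both simple. The same is then eventually true of $V_j'$. Since the sequence was arbitrary, i) follows.

\subsection*{ii.a) The second-order portrait}
Let $j\in E$, and let $\Gamma$ be any core perturbation. On $|Y-Y_j|\leq\delta$, \eqref{eq:far} and \eqref{eq:S} give $\mathcal GS=\OO(\eps^{7/4})$ in $C^3$, whence $z=\OO(\eps^{7/4})$ in $C^2$. Write $\phi'$ and $U'$ for the values at $Y_j$. The equation $\psi_Y=0$ yields
\[
\zeta_j=Y_j-\eps\frac{\phi'}{U'}\cos X+\OO(\eps^{7/4}).
\]
On this curve $\psi_{YY}=U'+\OO(\eps)$ and $\psi_{XY}=-\eps\phi'\sin X+\OO(\eps^{7/4})$. Since $\phi(Y_j)=0$, we also have there
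\begin{align*}
\psi_X&=\eps^2\frac{\phi'^2}{U'}\cos X\sin X+z_X+\OO(\eps^{11/4}),\\
\psi_{XX}&=\eps^2\frac{\phi'^2}{U'}\cos^2X+z_{XX}+\OO(\eps^{11/4}).
\end{align*}
Insert these and \eqref{eq:z} into \eqref{eq:V}. In the first two terms of the expansion of $z$ we may replace $\zeta_j$ by $Y_j$, at a cost $\OO(\eps^{11/4})$. Up to a constant, and uniformly in $\Gamma$, the result is
\begin{equation}\label{eq:master}
V_j=-\frac{\kappa_j\eps^2}{4|U'|}\cos2X+s_j(\mathcal GS)(X,Y_j)+\OO(\eps^{17/8})\quad\text{in }C^2.
\end{equation}
Under the hypothesis of a), \eqref{eq:S} gives $\|S\|_{L^1}=o(\eps^2)$, and the middle term is $o(\eps^2)$ by \eqref{eq:far}. The statement on the stagnation points follows, because $V_j$ is even.

\subsection*{ii.b) Arbitrary portraits}
For $b=(b_i)_{i\notin E}$ with $b_i\in C_c^\infty((0,\infty))$, put $k_i:=\frac12|U'(Y_i)|$ and
\[
\sigma_i(X):=\int_\R b_i\bigl(-s_i\phi(Y_i)\cos X-k_iy^2\bigr)\,dy.
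\]
Let $\sigma_{i,l}$ be the cosine coefficients of $\sigma_i$, and define
\[
F_j^b(X):=s_j\sum_{l\geq1}\sum_{i\notin E}G_l(Y_j,Y_i)\,\sigma_{i,l}\cos lX,\qquad j\in E.
\]

\emph{Step 1: the families $F^b$ are dense among the families $(f_j)_{j\in E}$.} Given $B\in C_c^\infty((0,\infty))$, set
\[
b_i(t):=\frac{k_i}\pi\int_\R B'(t-k_ix^2)\,dx,
\]
cut off for $t>|\phi(Y_i)|+1$. Polar coordinates in $(x,y)$ show that
\begin{equation}\label{eq:abel}
\sigma_i(X)=B\bigl(-s_i\phi(Y_i)\cos X\bigr).
\end{equation}

The $F^b$ form a linear space. Let $\Lambda$ be a continuous functional that annihilates it. Let $s_j\mu_{j,l}$ be the value of $\Lambda$ on the family with $\cos lX$ in the $j$th place and zero elsewhere, so that $\mu_{j,l}=\OO(l^2)$. Put
\[
w_l(Y):=\sum_{j\in E}\mu_{j,l}G_l(Y_j,Y),\qquad W_i(X):=\sum_{l\geq1}w_l(Y_i)\cos lX,\quad i\notin E.
\]
By \eqref{eq:green} each $W_i$ is real-analytic, and
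\[
0=\Lambda(F^b)=\frac1\pi\sum_{i\notin E}\int_\T\sigma_iW_i\,dX.
\]
The $b_i$ are independent and $\phi(Y_i)\neq0$. So \eqref{eq:abel} forces the even function $W_i$ to vanish on an interval, and hence everywhere. Thus $w_l(Y_i)=0$ for all $l\geq1$ and all $i\notin E$.

Fix $l$. The function $w_l$ is continuous, vanishes at $0$, and solves $L_lw_l=0$ in each cell. Its derivative jumps by $\mu_{j,l}$ at $Y_j$ for $j\in E$, and nowhere else. Since $1\notin E$, Proposition~\ref{prop:cell} gives $w_l=0$ on the first cell. Suppose that $w_l=0$ on $[0,Y_i]$. We claim that $w_l$ also vanishes on the next cell.
\begin{itemize}
\item If $i\notin E$, this follows from uniqueness for the initial-value problem.
\item If $i\in E$ and $i<m$, then $i+1\notin E$. So $w_l$ vanishes at both ends of the cell, and Proposition~\ref{prop:cell} applies.
\item If $i=m\in E$ and $l=1$, the same argument applies, as $w_1(d)=0$.
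\item If $i=m\in E$ and $l\geq2$, then $w_l$ and $\phi$ both vanish at $Y_m$ and satisfy the same Robin condition at $d$. Hence $(l^2-1)\int_{Y_m}^dw_l\phi=0$. By Proposition~\ref{prop:cell}, $\phi$ has no zero in $(Y_m,d]$, and neither has $w_l$ unless it is trivial. So it is trivial.
\end{itemize}
Therefore $w_l\equiv0$, and all $\mu_{j,l}$ vanish. As cosine polynomials are dense, $\Lambda=0$, and the Hahn--Banach theorem gives the density.

\emph{Step 2: one scale.} Fix $b$. Consider core perturbations such that
\begin{equation}\label{eq:bump}
\bigl|\Gamma_i(t)-\eps^{3/2}|\log\eps|\,b_i(t/\eps)\bigr|\leq\eps^{3/2}\quad\text{for }t\leq C_0\eps,
\end{equation}
and take the wave with parameter $\eps$ on the corresponding curve. Set $Y=Y_i+\sqrt\eps\,y$. The support of the $i$th term of $S$ lies in $|y|\leq C_0$, and there \eqref{eq:z} gives
\[
\frac{s_i(c_i-\psi)}\eps=-s_i\phi(Y_i)\cos X-k_iy^2+\OO(\eps^{1/8}).
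\]
Enlarging $C_0$ once and for all, we may assume that the right-hand side is negative for $|y|=C_0$. It follows that $S/(\eps^2|\log\eps|)$ is bounded in $L^1$ and converges weakly, as a measure, to $\sum_{i\notin E}\sigma_i(X)\delta_{Y_i}(Y)$. By Proposition~\ref{prop:linear} and \eqref{eq:green} we may pass to the limit term by term in the Fourier series of $(\mathcal GS)(\cdot,Y_j)$ and of its first two derivatives. So \eqref{eq:master} yields
\begin{equation}\label{eq:onescale}
\frac{V_j}{\eps^2|\log\eps|}\to F_j^b\quad\text{in }C^2\text{ as }\eps\to0,\qquad j\in E,
\end{equation}
uniformly over all core perturbations satisfying \eqref{eq:bump}. The smooth bump in \eqref{eq:bump} has $C^s$-norm $\OO(\eps^{3/2-s}|\log\eps|)$, so for small $\eps$ it is itself a core perturbation. Together with Step~1 this proves the last assertion of b).

\emph{Step 3: all scales.} By separability there is a sequence $b^1,b^2,\dots$ such that every family $(f_j)$ is the limit of a subsequence of $(F^{b^n})$. Let $0<r\leq1$ and $5/4\leq s^{(1)}<s^{(2)}<\dots\uparrow3/2$. Put
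\[
\Gamma^n(t):=\eps_n^{3/2}|\log\eps_n|\,b^n(t/\eps_n),
\]
where the decreasing numbers $\eps_n$ are chosen one after another, so small that
\begin{itemize}
\item $\|\Gamma^n\|_{C^s}\leq2^{-n}r$ for $5/4\leq s\leq s^{(n)}$, and $\Gamma^n$ is supported in $(0,1/n)$;
\item for $n\geq2$, $\sup|\Gamma^n|\leq2^{-n}\eps_{n-1}^{3/2}$, and $\Gamma^1,\dots,\Gamma^{n-1}$ vanish on $(-\infty,C_0\eps_n]$;
\item the error in \eqref{eq:onescale} for $b=b^n$ and $\eps=\eps_n$ is below $1/n$.
\end{itemize}
Then $\Gamma:=\sum_n\Gamma^n$ is a core perturbation with the stated regularity, and its $C^{s^{(1)}}$-norm is at most $r$. It satisfies \eqref{eq:bump} with $b=b^n$ and $\eps=\eps_n$ for every $n$. This proves \eqref{eq:universal}.

\subsection*{ii.c) One vorticity function}
Now $E=\{m\}$, and $\Psi$ is symmetric about each level. Let $J_0$ be the set of $i<m$ with $m-i$ odd. For $i\in J_0$ the numbers $c_i$, $s_i$, $k_i$ do not depend on $i$, and $\Psi$ attains its extreme value $c_{m-1}$ only at these levels. Take $\Gamma_i=\Gamma_*$ for $i\in J_0$, and $\Gamma_i=0$ otherwise. Near the graph of $\Psi$ we then have
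\[
\gamma_\Gamma=\gamma(p)-\Gamma_*\bigl(s_{m-1}(c_{m-1}-p)\bigr).
\]

Only Step~1 has to be checked for this smaller class. The $\phi(Y_i)$, $i<m$, have a common sign. Let $J\subset J_0$ be the set where $|\phi(Y_i)|$ is largest. In \eqref{eq:abel} use functions $B$ supported above all the smaller values. Then $\sigma_i$ is the same for all $i\in J$, and zero for the other $i$. As before, an annihilating functional has $\sum_{i\in J}W_i\equiv0$, that is,
\[
\mu_{m,l}\sum_{i\in J}G_l(Y_m,Y_i)=0,\qquad l\geq1.
\]
On $[0,Y_m]$ the function $G_l(Y_m,\cdot)$ solves $L_lw=0$ with $w(0)=0$. It is not identically zero there, by the last two cases in Step~1. It is a multiple of $\phi$ if $l=1$, and for $l\geq2$ Sturm comparison with $\phi$ applies. In either case it has no zero in $(0,Y_m)$. So the sum does not vanish, and $\mu_{m,l}=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:numbers}]
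Waves with non-degenerate stagnation points are not laminar, so Theorem~\ref{thm:main}~i) gives $N_j=1$ for $j\notin E$. Conversely, apply Theorem~\ref{thm:main}~ii.b) with $f_j=\cos N_jX$, or take $\Gamma=0$ if $E$ is empty. A function $C^2$-close to $\cos N_jX$ has exactly $2N_j$ critical points, all non-degenerate, and $N_j$ of them are minima. The last assertion follows from Theorem~\ref{thm:levels}, applied for sufficiency to the set $\{j\colon N_j\geq2\}$.
\end{proof}

\end{document}
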